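\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Coll}{\mathop{\rm Coll}}
\newcommand{\I}{\mathcal I}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cat}{{}^\frown}
\newcommand{\restrict}{\upharpoonright}

\title{Precipitous ideals from the $P_\kappa(\lambda)$-filter games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Benhamou and Gitman that a winning strategy for the judge in the strong filter game of length $\omega$ yields a precipitous ideal on $P_\kappa(\lambda)$, which is normal and $\lambda$-measuring if the game is normal. The ideal is the kernel of a Boolean homomorphism with dense range in a collapsing algebra. We then show that the non-saturation hypothesis of their theorem can be dropped and that, for the non-normal game, so can the hypothesis $2^\lambda=\lambda^+$.
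\end{abstract}
\maketitle

\section{Introduction}

By work of Keisler and Tarski \cite{KT}, weak compactness amounts to the ability to extend small $\kappa$-complete filters to small $\kappa$-complete ultrafilters. Holy and Schlicht \cite{HS} made this property into a game, in which a challenger presents larger and larger models and a judge must measure their sets coherently. Nielsen and Welch \cite{NW} showed that a strategy which lets the judge survive $\omega+1$ rounds gives an inner model with a measurable cardinal. Welch asked whether a strategy for $\omega_1$ rounds gives a precipitous ideal, and Foreman, Magidor and Zeman \cite{FMZ} proved that it does if $2^\kappa=\kappa^+$.

Benhamou and Gitman \cite{BG} carried this theory over to $P_\kappa(\lambda)$. Alongside several game characterizations of large cardinals, they proved the following theorem, which we regard as the main result of their paper. The definitions are recalled in Section~\ref{sec:games}.

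\begin{theorem}[{\cite[Theorem 7.7]{BG}}]\label{th:main}
Let $\kappa\leq\lambda$ be regular uncountable cardinals with $\lambda^{<\kappa}=\lambda$ and $2^\lambda=\lambda^+$. Assume that no fine $\kappa$-complete ideal on $P_\kappa(\lambda)$ is $\lambda^+$-saturated.
\begin{enumerate}
\item A winning strategy for the judge in $sG^*_\omega(\kappa,\lambda)$ yields a precipitous ideal on $P_\kappa(\lambda)$.
\item A winning strategy for the judge in $sG_\omega(\kappa,\lambda)$ yields a normal $\lambda$-measuring precipitous ideal on $P_\kappa(\lambda)$.
\end{enumerate}
\end{theorem}

\subsection*{A shorter proof}
The proof in \cite{BG} passes to an auxiliary game along an internally approachable chain of models. It builds a tree of ultrafilters by a recursion of length $\lambda^+$ at each node, and extracts a second winning strategy from the tree. It then derives a strategy in the ideal game of Galvin, Jech and Magidor \cite{GJM}, and applies their characterization of precipitousness. The earlier proof in \cite{FMZ} and the later construction of Benhamou and Weltsch \cite{BW} for longer games also use a second strategy and the ideal game, as well as a game in which the judge plays sets.

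We work with the given game and the given strategy only. Forcing with finite runs adds an ultrafilter $U$ whose ultrapower is well-founded. After each finite run we fix an antichain \emph{indexed by $H_{\lambda^+}$ itself}. For each $a\in H_{\lambda^+}$ we keep one continuation, which puts $a$ into the challenger's model and the $a$-th member of the antichain into the judge's ultrafilter. The first requirement makes $U$ measure every set. The second lets us read the generic run off $U$, so that $A\mapsto\|A\in U\|$ has dense range. The kernel of this map is the desired ideal.

The approachable chain, the auxiliary game, the transfinite recursions, the second strategy and the ideal game are thus all unnecessary, and nothing beyond the basics of forcing is quoted. The proof also identifies the quotient forcing as $\Coll(\omega,2^\lambda)$, and shows that the ideal in (1) is $\lambda$-measuring too.

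The individual ingredients have precedents. Hopeless ideals, and the use of their antichains to separate continuations of a run, come from \cite{FMZ} and \cite{BG}. Generic unions of the judge's moves appear in \cite{NW} and \cite[\S 5]{BG}. Computing the quotient by an induced ideal through Boolean values is a standard method, for which see \cite{Kunen,Foreman}.

\subsection*{Removing hypotheses}
The introduction of \cite{BG} announces the result without mentioning saturation or $2^\lambda=\lambda^+$, although the proof uses both. By additional arguments, which play no part in the proof of Theorem~\ref{th:main}, we obtain the following.

\begin{theorem}\label{th:more}
Let $\kappa\leq\lambda$ be regular uncountable cardinals with $\lambda^{<\kappa}=\lambda$.
\begin{enumerate}
\item A winning strategy for the judge in $sG^*_\omega(\kappa,\lambda)$ yields a $\lambda$-measuring precipitous ideal on $P_\kappa(\lambda)$.
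\item If $2^\lambda=\lambda^+$, then a winning strategy for the judge in $sG_\omega(\kappa,\lambda)$ yields a normal $\lambda$-measuring precipitous ideal on $P_\kappa(\lambda)$.
\end{enumerate}
\end{theorem}

Part (2) needs only Solovay's classical argument for saturated ideals, which is invoked for the same purpose in \cite{FMZ}. Part (1) appears to be new even for $\kappa=\lambda$, where it answers Welch's question without the assumption $2^\kappa=\kappa^+$. We do not know whether $2^\lambda=\lambda^+$ can be removed from (2).

The sections are arranged as follows.
\begin{itemize}
\item In Section~\ref{sec:games}, we recall the models, filters, games and ideals involved.
\item In Section~\ref{sec:precipitous}, we prove Theorem~\ref{th:main}.
\item In Section~\ref{sec:more}, we prove Theorem~\ref{th:more}.
\item In Section~\ref{sec:problems}, we state the remaining problem.
\end{itemize}

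\subsection*{Notation}
Throughout, $\kappa\leq\lambda$ are regular uncountable cardinals and $\lambda^{<\kappa}=\lambda$. We write
$$X=P_\kappa(\lambda),\qquad X_\alpha=\{x\in X\mid\alpha\in x\},\qquad H=H_{\lambda^+}.$$
Thus $|X|=\lambda$, $|H|=2^\lambda$, and every sequence of at most $\lambda$ subsets of $X$ belongs to $H$. The diagonal intersection $\Delta_{\xi<\lambda}A_\xi$ is the set of $x\in X$ such that $x\in A_\xi$ for all $\xi\in x$.

\section{Models, filters and games}\label{sec:games}

By a \emph{model} we mean an $M\prec H$ with $|M|=\lambda$, $\lambda+1\subseteq M$ and $M^{<\kappa}\subseteq M$. Every model is transitive, belongs to $H$, and has $X$ as an element. Since $\lambda^{<\kappa}=\lambda$, every element of $H$ belongs to a model.

\begin{definition}
Let $M$ be a model, or $V$ as seen from a forcing extension. A \emph{weak $M$-ultrafilter} is an ultrafilter on $P(X)\cap M$ that contains every $X_\alpha$ and is closed under intersections of sequences in $M$ of length less than $\kappa$. It is an \emph{$M$-ultrafilter} if it is also closed under diagonal intersections of $\lambda$-sequences in $M$. It is \emph{good} if the ultrapower of $M$, formed with functions in $M$, is well-founded.
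\end{definition}

\begin{definition}[\cite{BG}]
In round $n<\omega$ of the game $sG^*_\omega(\kappa,\lambda)$, the challenger plays a model $M_n$ having all earlier moves as elements. The judge answers with a weak $M_n$-ultrafilter $U_n$ extending her earlier moves. She wins if she can always move and any countably many members of $\bigcup_{n<\omega}U_n$ have a common point. In the \emph{normal} game $sG_\omega(\kappa,\lambda)$, each $U_n$ must be an $M_n$-ultrafilter.
\end{definition}

In \cite{BG} the challenger may also play structures that are not elementary in $H$. A winning strategy for the judge there is in particular a winning strategy here, so our convention loses no generality.

Let $\I$ be a proper ideal on $X$. The sets outside $\I$ are \emph{positive}, and $A\subseteq_\I B$ means $A\setminus B\in\I$. An \emph{antichain} for $\I$ is a family of positive sets whose pairwise intersections lie in $\I$. We call $\I$:
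\begin{enumerate}
\item \emph{fine} if it contains every $X\setminus X_\alpha$;
\item \emph{normal} if its dual filter is closed under diagonal intersections;
\item \emph{$\lambda^+$-saturated} if it has no antichain of size $\lambda^+$;
\item \emph{$\lambda$-measuring} if for every positive $B$ and all $A_\xi\subseteq X$ ($\xi<\lambda$) there is a positive $B'\subseteq B$ such that, for each $\xi$, $B'\subseteq_\I A_\xi$ or $B'\subseteq_\I X\setminus A_\xi$;
\item \emph{precipitous} if it is fine and $\kappa$-complete and $P(X)/\I$ forces that its generic ultrafilter is good.
\end{enumerate}

\section{Precipitous ideals}\label{sec:precipitous}

Fix a winning strategy $\sigma$ for the judge in either game. A \emph{position} is a finite run $p$ that follows $\sigma$ and ends with a move of the judge. Its last two moves are denoted $M_p$ and $U_p$, and $p\subseteq q$ means that $q$ continues $p$. The rules give three facts.
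\begin{enumerate}
\item[(a)] If $p\subseteq q$, then $U_q\cap M_p=U_p$.
\item[(b)] For every $p$ and every $a\in H$ there is $q\supsetneq p$ with $a\in M_q$.
\item[(c)] If $p_0\subsetneq p_1\subsetneq\cdots$, then any countably many members of $\bigcup_nU_{p_n}$ have a common point.
\end{enumerate}
Call a nonempty set $T$ of positions \emph{rich} if (b) holds with $p$ and $q$ ranging over $T$. For instance, $T_p=\{q\mid q\supseteq p\}$ is rich. The \emph{hopeless ideal} of a rich set $T$ is
$$\I(T)=P(X)\setminus\bigcup_{p\in T}U_p.$$
We force with $T$, longer runs being stronger. For a $V$-generic $G\subseteq T$, put $U_G=\bigcup_{p\in G}U_p$.

\begin{lemma}\label{lem:generic}
A rich set $T$ forces that $U_G$ is a good weak $V$-ultrafilter, and $\I(T)$ is a proper fine $\kappa$-complete ideal. For the normal game, $U_G$ is a $V$-ultrafilter and $\I(T)$ is normal.
\end{lemma}

\begin{proof}
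By richness and genericity, each ground model sequence of at most $\lambda$ subsets of $X$ lies in $M_p$ for some $p\in G$. By (a), $U_G\cap M_p=U_p$. So $U_G$ inherits from the $U_p$ each clause in the definition of a (weak) $V$-ultrafilter. Since $\I(T)$ consists of the sets forced to lie outside $U_G$, the assertions about $\I(T)$ follow.

Suppose that $p\in T$ forces that $\la\dot f_n\mid n<\omega\ra$ is a sequence of ground model functions representing a descending sequence in the ultrapower. Working in $V$, choose $p\subsetneq p_0\subsetneq p_1\subsetneq\cdots$ in $T$ and functions $f_n$ such that $p_n$ forces $\dot f_i=\check f_i$ for $i\leq n+1$, and
$$B_n=\{x\in X\mid f_{n+1}(x)\in f_n(x)\}\in M_{p_n}.$$
As $p_n$ forces $B_n\in U_G$, we have $B_n\in U_{p_n}$. By (c) there is $x\in\bigcap_nB_n$. Then $f_0(x)\ni f_1(x)\ni\cdots$, which is impossible.
\end{proof}

\begin{theorem}\label{th:core}
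Suppose that $\I(T_p)$ has an antichain of size $2^\lambda$ for every position $p$. Then there is a rich set $T$ such that $\I(T)$ is precipitous and $\lambda$-measuring, and $P(X)/\I(T)$ is forcing equivalent to $\Coll(\omega,2^\lambda)$.
\end{theorem}

\begin{proof}
For each position $p$, fix an antichain $\la A(p,a)\mid a\in H\ra$ for $\I(T_p)$. By positivity and (b), we can choose positions $p^a\supsetneq p$ with
$$A(p,a)\in U_{p^a}\qquad\text{and}\qquad a\in M_{p^a}.$$
If $a\neq b$, then $p^a$ and $p^b$ have no common continuation, because its ultrafilter would contain $A(p,a)\cap A(p,b)\in\I(T_p)$. Starting from any position $p_\emptyset$ and from $C_\emptyset=X$, define for $s\in H^{<\omega}$
$$p_{s\cat a}=(p_s)^a,\qquad C_{s\cat a}=C_s\cap A(p_s,a).$$
The set $T=\{p_s\mid s\in H^{<\omega}\}$ is rich. It is isomorphic to $H^{<\omega}$, and hence to $\Coll(\omega,2^\lambda)$. We claim that for every generic $G\subseteq T$,
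\begin{equation}\label{eq:read}
C_s\in U_G\iff p_s\in G.\tag{$*$}
\end{equation}
This is clear for $s=\emptyset$. Assume it for $s$, and consider $s\cat a$. If $p_s\notin G$, then both sides fail. If $p_s\in G$, then $p_{s\cat b}\in G$ for exactly one $b$. In that case $U_G$ contains $C_s$ and $A(p_s,b)$, and it contains no member of $\I(T_{p_s})$. So it contains $C_s\cap A(p_s,a)$ exactly when $a=b$. This proves \eqref{eq:read}.

Let $\I=\I(T)$, and let $\mathbb B$ be the Boolean completion of $T$. The map
$$e:P(X)\to\mathbb B,\qquad e(A)=\|\check A\in U_{\dot G}\|,$$
is a Boolean homomorphism with kernel $\I$. By \eqref{eq:read}, $e(C_s)=p_s$, so $e$ induces a dense embedding of $P(X)/\I$ into $\mathbb B$. The generic ultrafilters for $P(X)/\I$ are therefore exactly the ultrafilters $U_G$. These are good by Lemma~\ref{lem:generic}, so $\I$ is precipitous.

Finally, given a positive $B$ and a sequence $\la A_\xi\mid\xi<\lambda\ra$, choose $s$ such that $B\in U_{p_s}$ and the sequence belongs to $M_{p_s}$. Then $e(B\cap C_s)=p_s$, and for each $\xi$ either $p_s\leq e(A_\xi)$ or $p_s\leq e(X\setminus A_\xi)$. So $B'=B\cap C_s$ witnesses that $\I$ is $\lambda$-measuring.
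\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:generic}, each $\I(T_p)$ is fine and $\kappa$-complete, so by hypothesis it has an antichain of size $\lambda^+=2^\lambda$. Apply Theorem~\ref{th:core}. For the normal game, the resulting ideal is normal by Lemma~\ref{lem:generic}.
\end{proof}

\section{More on the hypotheses}\label{sec:more}

We keep the strategy $\sigma$ and the notation of Section~\ref{sec:precipitous}.

\subsection*{The normal game}
Here a saturated hopeless ideal is already as required. The argument for precipitousness goes back to Solovay \cite{Solovay}.

\begin{proof}[Proof of Theorem~\ref{th:more}(2)]
Since $2^\lambda=\lambda^+$, Theorem~\ref{th:core} applies unless $\I=\I(T_p)$ is $\lambda^+$-saturated for some $p$. We show that this normal ideal is then precipitous and $\lambda$-measuring.

Let $G\subseteq T_p$ be generic, and let $\la A_\xi\mid\xi<\lambda\ra\in V$ list a maximal antichain for $\I$, with repetitions allowed. The set $D=\Delta_{\xi<\lambda}(X\setminus A_\xi)$ satisfies $D\cap A_\xi\subseteq X\setminus X_\xi\in\I$ for every $\xi$. By maximality $D\in\I$, so $D\notin U_G$, and by normality some $A_\xi$ is in $U_G$. Thus $U_G$ is $V$-generic for $P(X)/\I$. Every positive set belongs to such a $U_G$, which is good. Hence no positive set forces ill-foundedness, and $\I$ is precipitous.

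Now let $B$ be positive and let $\la A_\xi\mid\xi<\lambda\ra$ be arbitrary. Choose $q\in T_p$ such that $B\in U_q$ and the sequence belongs to $M_q$. Let $A'_\xi$ be the one of $A_\xi$ and $X\setminus A_\xi$ that is in $U_q$. Then $q$ forces $B'=B\cap\Delta_{\xi<\lambda}A'_\xi$ into $U_G$, so $B'$ is positive. By fineness, $B'\subseteq_\I A'_\xi$ for every $\xi$.
\end{proof}

\subsection*{The non-normal game}
Here the judge can create the antichains she needs by playing $\lambda$ copies of the game at once. We start with small antichains, obtained by the splitting argument of Ulam and Tarski \cite{Ulam,Tarski}.

\begin{lemma}\label{lem:split}
Suppose that there is no fine $\kappa$-complete ultrafilter on $X$. Then for every position $p$ and every $x\in X$ there are pairwise disjoint $\I(T_p)$-positive sets $D(p,x,z)$, indexed by the subsets $z$ of $x$.
\end{lemma}

\begin{proof}
First, $\kappa$ is a strong limit. Otherwise, let $r_\alpha$ ($\alpha<\kappa$) be distinct subsets of some $\nu<\kappa$, and put $h(y)=\min(\kappa\setminus y)$ for $y\in X$. Some $U_q$ measures all the sets $\{y\mid i\in r_{h(y)}\}$ for $i<\nu$. By $\kappa$-completeness, $h$ has a constant value $\alpha$ on a set in $U_q$. That set is disjoint from $X_\alpha$, contradicting fineness.

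Let $\mu=2^{|x|}$, so that $2^\mu<\kappa$. Every positive set splits into two positive sets, since otherwise restricting $\I(T_p)$ to it would give a fine $\kappa$-complete ultrafilter. Define $Y_t$ for binary sequences $t$ of length at most $\mu$ as follows. Let $Y_\emptyset=X$ and take intersections at limits. At successors, partition $Y_t$ into $Y_{t\cat0}$ and $Y_{t\cat1}$, both positive if $Y_t$ is positive. The $2^\mu$ sets on level $\mu$ cover $X$, so one of them, say $Y_t$, is positive. The $\mu$ sets $Y_{t\restrict\xi}\setminus Y_{t\restrict(\xi+1)}$, for $\xi<\mu$, are then positive and pairwise disjoint.
\end{proof}

The next proof combines two classical devices: sums of ultrafilters, and the almost disjoint coding of a set $a\subseteq\lambda$ by the function $x\mapsto a\cap x$.

\begin{proof}[Proof of Theorem~\ref{th:more}(1)]
If there is a fine $\kappa$-complete ultrafilter on $X$, then its dual ideal is as required. Otherwise, fix sets $D(p,x,z)$ as in Lemma~\ref{lem:split}, and an injection $c:H\to P(\lambda)$. The operation
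$$x\oplus y=\{2\cdot\alpha\mid\alpha\in x\}\cup\{2\cdot\alpha+1\mid\alpha\in y\}$$
is a bijection from $X\times X$ onto $X$. For $A\subseteq X$ let $A_x=\{y\mid x\oplus y\in A\}$. A model containing $A$ contains every $A_x$. We construct a winning strategy $\tau$ to which Theorem~\ref{th:core} applies.

The judge privately maintains positions $q$ and $p_x$ ($x\in X$) of $\sigma$. Their initial values are fixed arbitrarily, and she makes all choices using a fixed well-ordering. When the challenger plays $M$, she does the following.
\begin{enumerate}
\item[(i)] She replaces each $p_x$ by some $p'_x\supsetneq p_x$ such that $M\in M_{p'_x}$ and
$$D(p_x,x,c(M)\cap x)\in U_{p'_x}.$$
\item[(ii)] For $A\in P(X)\cap M$ she puts $A^*=\{x\in X\mid A_x\in U_{p'_x}\}$. There are at most $\lambda$ such sets, and she replaces $q$ by some $q'\supsetneq q$ whose model contains all of them.
\item[(iii)] She plays $W=\{A\in P(X)\cap M\mid A^*\in U_{q'}\}$.
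\end{enumerate}

\emph{The strategy is winning.} Models are closed under ${<}\kappa$-sequences, so the map $A\mapsto A^*$ preserves complements and intersections of fewer than $\kappa$ sets. Also $(X_{2\cdot\alpha})^*=X_\alpha$ and $(X_{2\cdot\alpha+1})^*=X$. Hence $W$ is a weak $M$-ultrafilter. By (a), the set $A^*$ does not change in later rounds, so the judge's moves increase.

Suppose that each of the sets $B_n$ ($n<\omega$) belongs to one of her moves in a complete run. By (c), applied to the successive values of $q$, there is $x\in\bigcap_nB_n^*$. By (c), applied to the successive values of $p_x$, there is $y\in\bigcap_n(B_n)_x$. Then $x\oplus y\in\bigcap_nB_n$.

\emph{Its hopeless ideals have large antichains.} Let $r$ be a position of $\tau$, and let $p_x$ ($x\in X$) be the private positions reached at $r$. Let $\mathcal J$ be the ideal $\I(T_r)$ computed for $\tau$. The challenger's legal moves after $r$ have size $\lambda$ and cover $H$, so there are $2^\lambda$ of them. For each such move $M$, put
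$$Z_M=\{x\oplus y\mid x\in X,\ y\in D(p_x,x,c(M)\cap x)\}.$$
If the challenger plays $M$ and then a model containing $Z_M$, then $Z_M^*=X$ by (i), so the judge's answer contains $Z_M$. Thus $Z_M\notin\mathcal J$.

If $M\neq N$, pick $\alpha$ in the symmetric difference of $c(M)$ and $c(N)$. The sections $(Z_M)_x$ and $(Z_N)_x$ are disjoint whenever $\alpha\in x$. Hence $Z_M\cap Z_N\subseteq X\setminus X_{2\cdot\alpha}\in\mathcal J$. So the sets $Z_M$ form an antichain of size $2^\lambda$ for $\mathcal J$, and Theorem~\ref{th:core} applies to $\tau$.
\end{proof}

In the \emph{Welch game} of \cite{FMZ}, Player I plays increasing $\kappa$-complete subalgebras of $P(\kappa)$ of size $\kappa$, and Player II plays increasing uniform $\kappa$-complete ultrafilters on them. Player II wins if she can move at every stage.

\begin{corollary}
If $\kappa$ is inaccessible and Player II has a winning strategy in the Welch game of length $\omega+1$, then $\kappa$ carries a non-principal $\kappa$-complete precipitous ideal.
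\end{corollary}

\begin{proof}
Let $\lambda=\kappa$, and note that $\kappa\subseteq X$. Given the challenger's models $M_n$, let $u_n$ be Player II's answers to the algebras $P(\kappa)\cap M_n$. The judge plays $\{A\in P(X)\cap M_n\mid A\cap\kappa\in u_n\}$, which is fine because $u_n$ is uniform. Player II can answer $P(\kappa)\cap M$ at stage $\omega$, where $M$ is a model containing all the $M_n$. So $\bigcup_nu_n$ lies in a $\kappa$-complete filter, and the judge wins $sG^*_\omega(\kappa,\kappa)$. Now transfer the ideal of Theorem~\ref{th:more}(1) along a bijection from $X$ to $\kappa$. It contains all singletons by fineness.
\end{proof}

\section{Open problems}\label{sec:problems}

Sums of normal ultrafilters need not be normal, so the proof of Theorem~\ref{th:more}(1) leaves the following unanswered.

\begin{question}
Does a winning strategy for the judge in $sG_\omega(\kappa,\lambda)$ yield a normal precipitous ideal on $P_\kappa(\lambda)$ when $2^\lambda>\lambda^+$?
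\end{question}

By the proofs above, in a counterexample every $\I(T_p)$ would have an antichain of size $\lambda^+$, while some $\I(T_p)$ would have none of size $2^\lambda$.

\end{document}
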